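\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hdet}{hdet}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Homological determinants and the last Koszul differential]
{Homological determinants and the last differential of the $m$-Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be an $m$-Koszul Artin-Schelter regular algebra, noetherian or not, with twisted superpotential $\sfw$ of degree $\ell$. Mori and Smith proved that $\s^{\otimes \ell}(\sfw)=\hdet(\s)\sfw$ for every graded automorphism $\s$, and that the Nakayama automorphism of $S$ has homological determinant $1$. We read both facts directly off the last differential of the Koszul complex. The first comes from the action of $\s$ on one cocycle, and the second from writing down one coboundary. The proof uses neither the Koszul dual algebra, nor the Yoneda product, nor a Frobenius form.
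\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is arbitrary, and unadorned tensor products are taken over it. Modules are graded, $\Hom$ and $\Ext$ are the graded functors, and $M(\ell)_i=M_{\ell+i}$. The trivial module over a connected graded algebra is also written $k$.

\subsection{}
The homological determinant of an Artin-Schelter regular algebra is defined by local cohomology, and its Nakayama automorphism by Hochschild cohomology. For $m$-Koszul algebras, Mori and Smith \cite{MS} expressed both in terms of a single tensor. Our purpose is to give a short and direct proof of their main theorem.

\subsubsection{}
Let $m\ge 2$, let $V$ be a finite dimensional vector space placed in degree 1, and let $R$ be a subspace of $V^{\otimes m}$. Put
$$
\rho(2j)=jm \qquad\text{and}\qquad \rho(2j+1)=jm+1.
$$
Following Berger \cite{B}, we call $A=TV/(R)$ {\sf $m$-Koszul} if $\Ext^i_A(k,k)$ lives in degree $-\rho(i)$ for every $i$.

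\subsubsection{}
We call $A$ {\sf AS-regular} of dimension $d$ and {\sf Gorenstein parameter} $\ell$ if its global dimension is $d<\infty$ and
\begin{equation}
\label{eq.AS}
\Ext^d_A(k,A)\cong k(\ell), \qquad \Ext^i_A(k,A)=0 \quad\text{for } i\ne d.
\end{equation}
No noetherian or growth condition is imposed.

\subsection{Notation}
\label{ssect.notn}
These symbols keep their meaning in all that follows.
\begin{enumerate}
\item $S=TV/(R)$ is $m$-Koszul and AS-regular, of dimension $d$ and Gorenstein parameter $\ell$. We leave aside the trivial case $S=k$, so $V\ne 0$ and $d\ge 1$.
\item $\Aut(S)$ is the group of graded automorphisms of $S$, identified with the stabilizer of $R$ in $\GL(V)$.
\item $W_j=V^{\otimes j}$ for $0\le j<m$, and
$W_j=\bigcap_{s+m+t=j}V^{\otimes s}\otimes R\otimes V^{\otimes t}$ for $j\ge m$.
\item $\sfw$ spans $W_\ell$, which is a line by Proposition \ref{prop.w}.
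\item $\phi(v_1\otimes\cdots\otimes v_\ell)=v_\ell\otimes v_1\otimes\cdots\otimes v_{\ell-1}$ for $v_1,\dots,v_\ell\in V$.
\item $\nu$ is the Nakayama automorphism (\S\ref{ssect.CY}) and $\hdet$ is the homological determinant (\S\ref{ssect.hdet}).
\end{enumerate}

\subsection{Results I}
The main theorem of \cite{MS} consists of the next two statements, which are Theorems 3.3 and 4.11 there.

\begin{theorem}\label{thm.A}
\textnormal{(Theorem \ref{thm.hdet})}
Every $\s\in\Aut(S)$ satisfies $\s^{\otimes\ell}(\sfw)=\hdet(\s)\sfw$.
\end{theorem}

\begin{theorem}\label{thm.B}
\textnormal{(Theorem \ref{thm.one})}
The Nakayama automorphism satisfies $\hdet(\nu)=1$.
\end{theorem}

Crawford extended Theorem \ref{thm.A} to semisimple Hopf actions \cite[Thm.~3.2]{C}. Reyes, Rogalski, and Zhang proved that $\hdet(\nu)=1$ for noetherian Koszul AS-regular algebras \cite[Thm.~6.3]{RRZ} and then, using Serre functors, for all noetherian AS-regular algebras \cite[Cor.~5.4]{RRZ2}. Le Meur \cite[\S7]{L} obtained it for connected graded twisted Calabi-Yau algebras by combining his results on smash products with a theorem of Goodman and Kr\"ahmer \cite[Thm.~1.1]{GK}. We treat only the $m$-Koszul case, as \cite{MS} does.

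\subsection{Results II}
Two further theorems of \cite{MS}, numbered 3.2 and 4.4 there, come from the same calculations.

\begin{theorem}\label{thm.C}
\textnormal{(Theorem \ref{thm.aut})}
$\Aut(S)$ is the stabilizer in $\GL(V)$ of the line $k\sfw$.
\end{theorem}

\begin{theorem}\label{thm.D}
\textnormal{(Theorem \ref{thm.cyclic})}
$(\nu\otimes\id^{\otimes \ell-1})\phi(\sfw)=(-1)^{d+1}\sfw$, and no other element of $\GL(V)$ satisfies this equation in place of $\nu$.
\end{theorem}

\subsection{Methods}
Apart from basic homological algebra and the results that define $\nu$ and $\hdet$, we quote one theorem: the Koszul complex of an $m$-Koszul algebra resolves $k$ (Theorem \ref{thm.berger}). No result proved in \cite{MS} is assumed.

\subsubsection{The homological determinant}
The proof of Theorem \ref{thm.A} in \cite{MS} describes the Yoneda algebra $E=\Ext^*_S(k,k)$ through the dual algebra $S^!$, and then quotes Wu and Zhu's computation of the action of $\s$ on $E^d$ \cite[Prop.~1.11]{WZ}. We stay with $\Ext^d_S(k,S)$. This line lies inside local cohomology and is spanned by the cocycle $\sfw\mapsto 1$, on which the action of $\s$ is evident. That $\hdet$ can be computed on this line is known (see, e.g., \cite[\S2]{CKS}), and we prove it in Lemma \ref{lem.hdet}.

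\subsubsection{The Nakayama automorphism}
The larger saving is in Theorem \ref{thm.B}. Its proof in \cite{MS} needs the product on $E$, the fact that $E$ is Frobenius, and the comparison of the Nakayama automorphisms of $S$ and $E$ in degree one \cite[Prop.~3.1, Cor.~5.12, Thm.~6.3]{BM}. The comparison is then extended to all degrees and combined with the behaviour of the Frobenius form under automorphisms.

We replace all of this by one observation. The bimodule $\Ext^d_{S^e}(S,S^e)$ is a quotient of $S^e$, and the definition of $\nu$ forces the quotient map to be $a\otimes b\mapsto\nu(b)a$. The statement that this map kills coboundaries is the equation in Theorem \ref{thm.D}. Applying that equation $\ell$ times gives Theorem \ref{thm.B}.

The idea of finding $\nu$ from a Koszul resolution is due to Van den Bergh \cite[Thm.~9.2]{V} and, for $m>2$, to Berger and Marconnet \cite[\S6]{BM}. The twisted cyclic symmetry of $\sfw$ is due to Dubois-Violette \cite[Thm.~11]{DV}. The work closest to our argument is that of Bocklandt, Schedler, and Wemyss \cite[\S6]{BSW}, who relate this symmetry to a self-duality of the bimodule Koszul complex. We do not have to construct such a duality, because we use only the cokernel of one map.

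\section{Preliminaries}

\subsection{Calabi-Yau algebras}
\label{ssect.CY}
Write $S^e=S\otimes S^\circ$. An $S$-bimodule is a left $S^e$-module by $(a\otimes b)c=acb$ and a right $S^e$-module by $c(a\otimes b)=bca$. Let ${}_\nu S$ denote the bimodule $S$ with its left action twisted by $\nu$. Its right $S^e$-action is therefore
\begin{equation}
\label{eq.action}
c\,(a\otimes b)=\nu(b)\,c\,a.
\end{equation}
AS-regular algebras are the same as connected graded twisted Calabi-Yau algebras \cite[Lem.~1.2]{RRZ}. In particular, there is $\nu\in\Aut(S)$ for which
\begin{equation}
\label{eq.nu}
\Ext^d_{S^e}(S,S^e)\;\cong\;{}_\nu S(\ell)
\end{equation}
as graded right $S^e$-modules. This $\nu$ is the {\sf Nakayama automorphism}, with the convention of \cite{MS}.

\subsection{The homological determinant}
\label{ssect.hdet}
Let $\s\in\Aut(S)$. A degree-preserving linear map $\tau$ of left $S$-modules is called {\sf $\s$-linear} when $\tau(ax)=\s(a)\tau(x)$ for all $a$ and $x$. Choose an injective resolution $S\to I$ of left modules, and extend $\s$ to a $\s$-linear chain map $\s_I:I\to I$. The maps $g\mapsto \s_I\, g\,\s^{-1}$ on the complexes $\Hom_S(S/S_{\ge n},I)$ induce an operator $H^d_\fm(\s)$ on the local cohomology
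$$
H^d_\fm(S)\;=\;\varinjlim_n\,\Ext^d_S(S/S_{\ge n},S).
$$
This module is isomorphic to $S'(\ell)$, where $'$ denotes the graded $k$-dual, and $H^d_\fm(\s)$ is a non-zero multiple of $(\s^{-1})'$. J\o rgensen and Zhang \cite[\S2]{JZ} define the {\sf homological determinant} by $H^d_\fm(\s)=\hdet(\s)^{-1}(\s^{-1})'$. Since $\s$ fixes $S_0$, the definition amounts to this:\footnote{The inverse is absent from the diagram printed in \cite[Thm.~2.4]{MS}. It is needed for $\hdet$ to equal $\det$ on polynomial rings, as \cite{MS} stipulates: $x\mapsto\lambda x$ multiplies the class of $x^{-1}$ in $H^1_\fm(k[x])$ by $\lambda^{-1}$.}
\begin{equation}
\label{eq.hdet}
H^d_\fm(\s)\ \text{ is multiplication by }\ \hdet(\s)^{-1}\ \text{ on }\ H^d_\fm(S)_{-\ell}.
\end{equation}

\subsection{The $m$-Koszul complex}
For $j\ge1$, the space $W_j$ lies in both $V\otimes W_{j-1}$ and $W_{j-1}\otimes V$. Hence the formulas
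\begin{align*}
\delta_L(a\otimes v_1\otimes\cdots\otimes v_j\otimes b)&=av_1\otimes v_2\otimes\cdots\otimes v_j\otimes b,\\
\delta_R(a\otimes v_1\otimes\cdots\otimes v_j\otimes b)&=a\otimes v_1\otimes\cdots\otimes v_{j-1}\otimes v_jb
\end{align*}
give bimodule maps $S\otimes W_j\otimes S\to S\otimes W_{j-1}\otimes S$. They commute, and $\delta_L^m=\delta_R^m=0$ because $R$ vanishes in $S$. We therefore have a complex $K$ with $K_i=S\otimes W_{\rho(i)}\otimes S$, whose differential $K_i\to K_{i-1}$ is
$$
\delta_L-\delta_R\quad\text{for $i$ odd},\qquad\qquad
\sum_{j=0}^{m-1}\delta_L^{\,j}\,\delta_R^{\,m-1-j}\quad\text{for $i$ even}.
$$
Let $P=K\otimes_Sk$. Then $P_i=S\otimes W_{\rho(i)}$, and the differentials of $P$ are alternately $\delta_L$ and $\delta_L^{m-1}$.

\begin{theorem}[Berger]
\label{thm.berger}
\textnormal{\cite[Thm.~2.4]{BM}}
Since $S$ is $m$-Koszul, $P$ is a minimal free resolution of the left module $k$.
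\end{theorem}

The bimodule version is also standard \cite[\S4]{BM}, and follows at once.

\begin{corollary}
\label{cor.bimod}
Augmented by multiplication, $K$ is a free resolution of $S$ over $S^e$.
\end{corollary}

\begin{proof}
The augmented complex $C$ consists of non-negatively graded free right $S$-modules, and $C\otimes_Sk$ is exact. Suppose $H_j(C)=0$ for all $j<i$. Then $C$ is split exact below $i$, so $H_i(C)\otimes_Sk=H_i(C\otimes_Sk)=0$. Nakayama's lemma gives $H_i(C)=0$.
\end{proof}

\subsection{The element $\sfw$}
The following well-known facts (cf.\ \cite[Prop.~5.3]{BM}) need only a comparison of degrees.

\begin{proposition}
\label{prop.w}
The complexes $P$ and $K$ have length $d$, and the following hold.
\begin{enumerate}
\item $\rho(d)=\ell$, and $W_\ell$ is a line $k\sfw$. The class of the map $f:P_d\to S$, $f(a\otimes\sfw)=a$, is a basis for $\Ext^d_S(k,S)$.
\item $\rho(d-1)=\ell-1$, and $V=\{(\id\otimes\xi)(\sfw)\mid \xi\in W_{\ell-1}^*\}$.
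\item If $d$ is even, then $m=2$ and $\ell=d$. Thus, in all cases, $(d+1)\ell$ is even and the differential $K_d\to K_{d-1}$ is $\delta_L+(-1)^d\delta_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The minimal resolution $P$ has length $d$, and hence so does $K$. By (\ref{eq.AS}), applying $\Hom_S(-,S)$ to the last differential of $P$ gives an exact sequence
$$
W_{\rho(d-1)}^*\otimes S\longrightarrow W_{\rho(d)}^*\otimes S\longrightarrow k(\ell)\longrightarrow 0,
$$
where $W_j^*$ has degree $-j$.

In degree $-\rho(d)$ the first term is zero and the second is $W_{\rho(d)}^*\neq 0$. This proves (1). In degree $1-\ell$ the third term is zero and the second is $W_\ell^*\otimes V\ne0$, so the first is non-zero. This forces $\rho(d-1)=\ell-1$. The first map in this degree is then $\xi\mapsto(\id\otimes\xi)(\sfw)$, and it is onto $V$, which proves (2). Finally, for even $d$ we have $m-1=\rho(d)-\rho(d-1)=1$, which proves (3).
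\end{proof}

\section{Homological Determinants}

An automorphism $\s\in\Aut(S)$ preserves $R$, and hence every $W_j$. The maps $\s\otimes\s^{\otimes\rho(i)}$ on $P_i$ commute with the differentials. They form a $\s$-linear automorphism $\s_P$ of $P$ that induces the identity on $k$.

\begin{lemma}
\label{lem.hdet}
The map $h\mapsto\s\,h\,\s_P^{-1}$ on $\Hom_S(P,S)$ induces multiplication by $\hdet(\s)^{-1}$ on $\Ext^d_S(k,S)$.
\end{lemma}

\begin{proof}
The two ways of computing $\Ext^*_S(k,S)$ are linked by the quasi-isomorphisms
$$
\Hom_S(P,S)\longrightarrow\Hom_S(P,I)\longleftarrow\Hom_S(k,I).
$$
These intertwine the operators $h\mapsto\s h\s_P^{-1}$, $h\mapsto\s_Ih\s_P^{-1}$, and $g\mapsto\s_Ig$. The natural map $\Ext^d_S(k,S)\to H^d_\fm(S)$ therefore intertwines the operator in the lemma with $H^d_\fm(\s)$.

The kernel of $S/S_{\ge n+1}\to S/S_{\ge n}$ is a finite direct sum of shifts of $k$, and $\Ext^{d-1}_S(k,S)=0$. By the long exact sequence, all the maps in the direct system defining $H^d_\fm(S)$ are injective. So $\Ext^d_S(k,S)\cong k(\ell)$ embeds in $H^d_\fm(S)_{-\ell}$, and (\ref{eq.hdet}) applies.
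\end{proof}

\begin{theorem}
\label{thm.hdet}
Every $\s\in\Aut(S)$ satisfies $\s^{\otimes\ell}(\sfw)=\hdet(\s)\sfw$.
\end{theorem}

\begin{proof}
Since $\s^{\otimes \ell}$ preserves $W_\ell=k\sfw$, it multiplies $\sfw$ by some $\lambda\in k^\times$. The cocycle $f$ of Proposition \ref{prop.w}(1) satisfies
$$
(\s f\s_P^{-1})(1\otimes\sfw)=\s f(1\otimes\lambda^{-1}\sfw)=\lambda^{-1},
$$
so $\s f\s_P^{-1}=\lambda^{-1}f$. The class of $f$ is non-zero, so $\lambda=\hdet(\s)$ by Lemma \ref{lem.hdet}.
\end{proof}

\begin{remark}
In \cite{MS} the formula is also phrased for a presentation $S=\mathcal D(\sfw',\ell-m)$ by a twisted superpotential $0\ne\sfw'\in V^{\otimes\ell}$. This means that $R$ consists of the contractions $(\eta\otimes\id^{\otimes m})(\sfw')$ with $\eta\in(V^{\otimes\ell-m})^*$, and that $\sfw'=\phi^{-1}(\theta\otimes\id^{\otimes\ell-1})(\sfw')$ for some $\theta\in\GL(V)$. The first condition puts $\sfw'$ in $V^{\otimes\ell-m}\otimes R$. The second lets us move the factor $R$ to the left one place at a time. Hence $\sfw'\in W_\ell=k\sfw$, and Theorem \ref{thm.hdet} holds for $\sfw'$ too (cf.\ \cite[Lem.~2.11]{MS}).
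\end{remark}

The next result is not used in the proofs of Theorems \ref{thm.A} and \ref{thm.B}. Equation (\ref{eq.R}) in its proof is a form of Dubois-Violette's theorem \cite[Thm.~11]{DV}.

\begin{theorem}
\label{thm.aut}
$\Aut(S)$ is the stabilizer in $\GL(V)$ of the line $k\sfw$.
\end{theorem}

\begin{proof}
We have seen that $\Aut(S)$ stabilizes $k\sfw$. For the converse we may assume $R\neq0$, so that $d\ge2$ and $\rho(d-2)=\ell-m$. It is enough to show that
\begin{equation}
\label{eq.R}
R=\big\{(\id^{\otimes m}\otimes\eta)(\sfw)\;\big|\;\eta\in(V^{\otimes\ell-m})^*\big\},
\end{equation}
because the stabilizer of $k\sfw$ preserves the right-hand side.

The inclusion $\supseteq$ holds because $\sfw\in R\otimes V^{\otimes\ell-m}$. Let $x\in R\subseteq V\otimes S_{m-1}$. By Proposition \ref{prop.w}(2), $x=(\id\otimes g)(\sfw)$ for some linear map $g:W_{\ell-1}\to S_{m-1}$. Viewed in $\Hom_S(P_{d-1},S)$, the map $g$ is a cocycle, since $x$ vanishes in $S_m$. As $\Ext^{d-1}_S(k,S)=0$, it is the coboundary of a cochain of degree $m-\ell$, that is, of some $\eta\in W_{\ell-m}^*$. Thus $g=\id^{\otimes m-1}\otimes\eta$ and $x=(\id^{\otimes m}\otimes\eta)(\sfw)$. Extending $\eta$ to $V^{\otimes\ell-m}$ gives (\ref{eq.R}).
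\end{proof}

\section{Nakayama Automorphisms}

We now apply $\Hom_{S^e}(-,S^e)$ to the last differential of $K$.

\begin{theorem}
\label{thm.cyclic}
The Nakayama automorphism satisfies
\begin{equation}
\label{eq.cyclic}
(\nu\otimes\id^{\otimes\ell-1})\phi(\sfw)=(-1)^{d+1}\sfw,
\end{equation}
and it is the only element of $\GL(V)$ that does.
\end{theorem}

\begin{proof}
Evaluation at $1\otimes\sfw\otimes1$ identifies $\Hom_{S^e}(K_d,S^e)$ with $S^e(\ell)$. By Corollary \ref{cor.bimod} and (\ref{eq.nu}), there is a degree-preserving surjection of right $S^e$-modules $\pi:S^e\to{}_\nu S$ that kills the coboundaries. The element $\pi(1\otimes1)$ is a non-zero scalar, which we may take to be $1$. Then (\ref{eq.action}) gives
$$
\pi(a\otimes b)=\nu(b)\,a.
$$

Let $\xi\in(V^{\otimes\ell-1})^*$, and consider the cochain $K_{d-1}\to S^e$ given by $a\otimes u\otimes b\mapsto\xi(u)\,a\otimes b$. By Proposition \ref{prop.w}(3), its coboundary is
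$$
(\id\otimes\xi)(\sfw)\otimes1\;+\;(-1)^d\;1\otimes(\xi\otimes\id)(\sfw).
$$
Applying $\pi$, we obtain
\begin{equation}
\label{eq.key}
(\id\otimes\xi)(\sfw)+(-1)^d\,\nu\big((\xi\otimes\id)(\sfw)\big)=0
\end{equation}
in $S_1=V$. Since $(\xi\otimes\id)(\sfw)=(\id\otimes\xi)\phi(\sfw)$, the validity of (\ref{eq.key}) for all $\xi$ is equivalent to (\ref{eq.cyclic}).

For uniqueness, note that (\ref{eq.key}) prescribes $\nu^{-1}$ on the vectors $(\id\otimes\xi)(\sfw)$, and these fill $V$ by Proposition \ref{prop.w}(2).
\end{proof}

\begin{theorem}
\label{thm.one}
The Nakayama automorphism satisfies $\hdet(\nu)=1$.
\end{theorem}

\begin{proof}
The operator $(\nu\otimes\id^{\otimes\ell-1})\phi$ brings the last tensor factor to the front and applies $\nu$ to it, so its $\ell$-th power is $\nu^{\otimes\ell}$. By Theorem \ref{thm.hdet}, equation (\ref{eq.cyclic}), and Proposition \ref{prop.w}(3),
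\[
\hdet(\nu)\,\sfw\;=\;\nu^{\otimes\ell}(\sfw)\;=\;(-1)^{(d+1)\ell}\,\sfw\;=\;\sfw. \qedhere
\]
\end{proof}

The uniqueness in Theorem \ref{thm.cyclic} also recovers \cite[Cors.~4.5 and 4.9]{MS}.

\begin{corollary}
The algebra $S$ is Calabi-Yau, i.e., $\nu=\id$, exactly when $\phi(\sfw)=(-1)^{d+1}\sfw$. In general, $\nu$ commutes with every $\s\in\Aut(S)$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, apply $\s^{\otimes\ell}$ to (\ref{eq.cyclic}). It commutes with $\phi$ and rescales $\sfw$, so $\s\nu\s^{-1}$ also satisfies (\ref{eq.cyclic}).
\end{proof}

\begin{example}
Let $S=k\langle x,y\rangle/(xy-qyx)$ with $q\in k^\times$. Here $d=\ell=m=2$ and $\sfw=x\otimes y-q\,y\otimes x$. For the basis of $V^*$ dual to $x,y$, the coboundaries in the proof of Theorem \ref{thm.cyclic} are
$$
-q\,y\otimes1+1\otimes y\qquad\text{and}\qquad x\otimes1-q\,(1\otimes x).
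$$
Hence $\nu(y)=qy$ and $\nu(x)=q^{-1}x$, and indeed $\nu^{\otimes2}(\sfw)=\sfw$.
\end{example}

\end{document}
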